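\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_{q}}
\newcommand{\fqm}{\mathbb{F}_{q^m}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Tr}{\mathrm{Tr}_{q^m/q}}
\newcommand{\PG}{\mathrm{PG}}

\title{A short proof of the length bound for linear rank-metric intersecting codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear rank-metric code is intersecting when any two nonzero codewords have a nonzero vector in common in their supports. Borello, Polverino and Zullo proved that a nondegenerate $[2m-r,k]_{q^m/q}$ intersecting code with $k\geq 3$ satisfies $k\leq 2(r-1)-(r^2-r)/m$, so that its length is at most $2m-\lfloor (k+4)/2\rfloor$. Their argument passes through $q$-systems, trace duality and a bound on evasive subspaces. We give a short proof from the definitions. Given a codeword with $m-1$ zero entries, we construct a second one whose support meets the support of the first trivially, and the Singleton bound does the rest. The characterization of the codes of length $2m-3$ follows at once. We also give an elementary proof, uniform in $q$, that there is no nondegenerate $[6,3,3]_{q^5/q}$ intersecting code.
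\end{abstract}

\maketitle

\section*{Introduction}

The study of \textbf{intersecting codes} began in the Hamming metric, with the work of Katona and Srivastava \cite{KS} and of Mikl\'os \cite{Mik}. There the requirement is that no two nonzero codewords have disjoint supports. In the rank metric the support of a word of $\fqm^n$ is a subspace of $\fq^n$, and the natural requirement is that no two nonzero codewords have supports meeting only in zero.

Bartoli, Borello, Marino and Scotti \cite{BBMS} introduced these \textbf{rank-metric intersecting codes} and studied them through their $q$-systems. They found that the length of a nondegenerate $[n,k]_{q^m/q}$ intersecting code with $k\geq 2$ lies between $2k-1$ and $2m-3$. Borello, Polverino and Zullo \cite[Theorem 3.4]{BPZ} then obtained an upper bound that decreases with the dimension: if $k\geq 3$ and $n=2m-r$, then
\[
k\leq 2(r-1)-\frac{r^2-r}{m},\qquad\text{and hence}\qquad n\leq 2m-\left\lfloor\frac{k+4}{2}\right\rfloor .
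\]
To prove this, they translate the intersecting property into a condition on the $q$-system, and then into a condition on the two-dimensional sections of its trace dual. A count of vectors shows that the dual is an evasive subspace, and a bound on evasive subspaces from \cite{BCMT} concludes the argument. To our knowledge no other proof has appeared. The recent paper \cite{BSV} on matrix codes quotes the result, and obtains the bound $n\leq 2m-1$ in that wider setting.

The purpose of this paper is to prove the theorem of \cite{BPZ} directly, with no $q$-systems, dual subspaces or evasive subspaces. Suppose that a nonzero codeword $c$ has $m-1$ zero entries. We pick a codeword $x$ whose entries in those positions are independent over $\fq$. We then solve a linear system for a scalar $\lambda$ such that the supports of $c$ and $x-\lambda c$ meet trivially. So an intersecting code has minimum distance $d\geq n-m+2$, and the Singleton bound gives
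\[
mk\leq n(m-d+1)\leq n(2m-n-1).
\]
This is exactly the inequality above; see Theorem \ref{thm:main}. The proof uses no external result, and it does not need the hypothesis $k\geq 3$.

The inequality $d\geq n-m+2$ is not new. It is stated in \cite[Corollary 3.3]{BPZ} as a consequence of the evasiveness of the dual, but it is not used there to bound the length. What we contribute is its direct proof, and the observation that nothing more is needed. We also recover the characterization in \cite{BPZ} of the codes of length $2m-3$, the resulting existence theorem, and the non-existence of $[6,3,3]_{q^5/q}$ intersecting codes. For the last of these, an elementary count replaces the appeal to the weight distributions of linear sets in $\PG(1,q^5)$ determined in \cite{DV}.

Sections \ref{sec:prel} and \ref{sec:int} fix the notation. The main theorem is proved in Section \ref{sec:char}, together with its geometric consequences. Section \ref{sec:exist} deals with the existence of codes of length $2m-3$, and Section \ref{sec:633} with the parameters $[6,3,3]_{q^5/q}$.

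\section{Preliminaries}\label{sec:prel}

\subsection{Rank-metric codes}

Let $q$ be a prime power and fix an $\fq$-basis $\Gamma$ of $\fqm$. For $x\in\fqm^n$, let $\Gamma(x)\in\fq^{m\times n}$ be the matrix whose $j$-th column lists the coordinates of $x_j$. The \textbf{support} $\supp(x)$ is the row space of $\Gamma(x)$. Its dimension is the \textbf{weight} $w(x)$, which equals $\dim_{\fq}\langle x_1,\ldots,x_n\rangle_{\fq}$. Note that an $\fq$-linear relation holds among the entries of $x$ if and only if it holds among the entries of every vector of $\supp(x)$.

An $[n,k,d]_{q^m/q}$ \textbf{code} is an $\fqm$-subspace $\C\subseteq\fqm^n$ of dimension $k\geq 1$ whose least nonzero weight is $d$; we may omit $d$ from the notation. The code is \textbf{nondegenerate} if the columns of a generator matrix are independent over $\fq$. In other words, no nontrivial $\fq$-linear relation among the $n$ entries holds for all codewords. The codes $\C A$ with $A\in\mathrm{GL}(n,q)$ are \textbf{equivalent} to $\C$. Since $\supp(xA)=\supp(x)A$, equivalence preserves weights, intersections of supports and nondegeneracy.

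Deleting the last $d-1$ rows of $\Gamma(x)$ is injective on $\C$, because a word in the kernel of this map has weight less than $d$. This gives Delsarte's \textbf{Singleton bound} \cite{Del} in the form
\begin{equation}\label{eq:singleton}
mk\leq n(m-d+1).
\end{equation}

\subsection{The dual of a $q$-system}

This subsection plays no role in the proof of the main theorem. It serves only to state the consequences in the language of \cite{BPZ}.

An $\fq$-subspace of $\fqm^k$ is $(1,h)$\textbf{-evasive} if it meets every one-dimensional $\fqm$-subspace in $\fq$-dimension at most $h$. For $h=1$ it is called \textbf{scattered} \cite{BL}. Let $G\in\fqm^{k\times n}$ have $\fq$-independent columns, and let $U$ be their $\fq$-span. When $G$ generates a code $\C$, the space $U=U_\C$ is the associated $q$\textbf{-system} \cite{Ran}. The \textbf{dual} of $U$ is
\[
U^{\perp'}=\{v\in\fqm^k \colon \Tr(v\cdot u)=0 \text{ for all } u\in U\},
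\]
and it has $\fq$-dimension $mk-n$. Using another nondegenerate form in place of the dot product only changes $U^{\perp'}$ by an element of $\mathrm{GL}(k,q^m)$. We have $\lambda v\in U^{\perp'}$ precisely when $\lambda$ is trace-orthogonal to all the entries of $vG$. This gives the well-known formula
\begin{equation}\label{eq:dual}
\dim_{\fq}\bigl(U^{\perp'}\cap\langle v\rangle_{\fqm}\bigr)=m-w(vG)\qquad\text{for all } v\neq 0.
\end{equation}

\section{Rank-metric intersecting codes}\label{sec:int}

\begin{definition}[\cite{BBMS}]
A code $\C$ is \textbf{rank-metric intersecting} if it does not contain nonzero words $c$ and $y$ with $\supp(c)\cap\supp(y)=\{0\}$.
\end{definition}

For $m=1$ the support of a word is the line that it spans, so no code of dimension at least two is intersecting. We therefore assume $m\geq 2$ from now on.

The following sufficient condition is Grassmann's formula applied to two supports.

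\begin{lemma}[\cite{BBMS}]\label{lem:suff}
Every $[n,k,d]_{q^m/q}$ code with $2d>n$ is rank-metric intersecting.
\end{lemma}

\section{The length bound and some characterization results}\label{sec:char}

We begin with a necessary condition on the minimum distance.

\begin{theorem}\label{thm:distance}
Every nondegenerate $[n,k,d]_{q^m/q}$ rank-metric intersecting code $\C$ has $d\geq n-m+2$.
\end{theorem}

\begin{proof}
Suppose that $n-d\geq m-1$. After passing to an equivalent code, $\C$ contains a word
\[
c=(c_1,\ldots,c_d,0,\ldots,0)
\]
with $c_1,\ldots,c_d$ independent over $\fq$.

Choose $x\in\C$ whose last $m-1$ entries are independent over $\fq$. This is possible because there are fewer than $q^m$ nontrivial $\fq$-linear relations on these entries. By nondegeneracy each of them defines a proper $\fqm$-subspace of $\C$, and so excludes at most $|\C|/q^m$ codewords. The space $W=\langle x_{d+1},\ldots,x_n\rangle_{\fq}$ then has codimension at most one in $\fqm$.

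Next choose $\lambda\in\fqm$ such that $x_i-\lambda c_i\in W$ for all $i\leq d$. If $W=\fqm$, any $\lambda$ will do. Otherwise $W$ is the kernel of a nonzero $\fq$-linear form $\varphi$, and we have to solve
\[
\varphi(\lambda c_i)=\varphi(x_i),\qquad i=1,\ldots,d.
\]
The left-hand sides are independent $\fq$-linear forms in $\lambda$, since a nontrivial combination of them is $\varphi(\lambda a)$ for some $a\neq 0$. Hence there is a solution.

The codeword $y=x-\lambda c$ agrees with $x$ in the last $n-d$ positions. So it is nonzero, and its first $d$ entries are $\fq$-linear combinations of its last $n-d$ entries. Thus the only vector of $\supp(y)$ that vanishes in the last $n-d$ positions is zero. Every vector of $\supp(c)$ vanishes there, so $\supp(c)\cap\supp(y)=\{0\}$, a contradiction.
\end{proof}

The main theorem is now immediate.

\begin{theorem}[Theorem 3.4 in \cite{BPZ}, for $k\geq 3$]\label{thm:main}
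If a nondegenerate $[n,k,d]_{q^m/q}$ code with $n=2m-r$ is rank-metric intersecting, then
\[
k\leq 2(r-1)-\frac{r^2-r}{m}\qquad\text{and}\qquad n\leq 2m-\left\lfloor\frac{k+4}{2}\right\rfloor .
\]
\end{theorem}

\begin{proof}
Theorem \ref{thm:distance} gives $m-d+1\leq r-1$, so \eqref{eq:singleton} yields
\[
mk\leq n(r-1)=(2m-r)(r-1).
\]
Dividing by $m$ gives the first inequality. The display also forces $r\geq 2$, whence $k<2(r-1)$. Therefore $r\geq\lceil (k+3)/2\rceil=\lfloor (k+4)/2\rfloor$.
\end{proof}

\begin{remark}
The existence of $x$ in the proof of Theorem \ref{thm:distance} is an instance of a known fact: a nondegenerate code of length $n$ has a word of weight $\min\{m,n\}$ \cite[Proposition 3.11]{ABNR}. Working outside the support of a minimum weight word is the idea behind residual codes in the Hamming metric. Finally, \eqref{eq:dual} shows that the case of the bound of \cite{BCMT} used in \cite{BPZ} amounts to \eqref{eq:singleton}. We refer to \cite{MNT} for the general relation between evasive subspaces and rank weights.
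\end{remark}

For $k\geq 2$, Theorem \ref{thm:main} includes the bound $n\leq 2m-3$ of \cite{BBMS}. The structural results of \cite{BPZ} now come as consequences.

\begin{corollary}[Theorem 3.2 in \cite{BPZ}]
If $\C$ is a nondegenerate $[n,k,d]_{q^m/q}$ rank-metric intersecting code, then $U_\C^{\perp'}$ is $(1,2m-n-2)$-evasive.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:distance}, the right-hand side of \eqref{eq:dual} is at most $m-d\leq 2m-n-2$.
\end{proof}

\begin{corollary}[cf.\ Corollary 3.5 in \cite{BPZ}]\label{cor:extremal}
For a nondegenerate $[2m-3,k,d]_{q^m/q}$ code $\C$ with $k\geq 3$, the following are equivalent:
\begin{itemize}
\item[(i)] $\C$ is rank-metric intersecting;
\item[(ii)] $d\geq m-1$;
\item[(iii)] $U_\C^{\perp'}$ is scattered.
\end{itemize}
When they hold, $k=3$, $m\geq 6$, $d=m-1$ and $\dim_{\fq}U_\C^{\perp'}=m+3$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:distance} and Lemma \ref{lem:suff} show that (i) and (ii) are equivalent, and \eqref{eq:dual} shows that (ii) and (iii) are. If they hold, Theorem \ref{thm:main} with $r=3$ gives $k\leq 4-6/m$. Hence $k=3$ and $m\geq 6$, and $U_\C^{\perp'}$ has dimension $3m-(2m-3)=m+3$. The value $d=m$ is impossible, as \eqref{eq:singleton} would read $3m\leq 2m-3$.
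\end{proof}

\section{Existence of codes of length $2m-3$}\label{sec:exist}

As in \cite{BPZ}, the extremal length is reached by means of known scattered subspaces. The next statement is the only result that we use without proof, and it is needed only in this section.

\begin{theorem}[\cite{BGMP,CMPZ}]\label{thm:scattered}
For every $q$ and every even $m$, the space $\fqm^3$ contains a scattered $\fq$-subspace of dimension $3m/2$.
\end{theorem}

\begin{corollary}[Corollary 4.2 in \cite{BPZ}]
For every $q$ and every even $m\geq 6$, there is a nondegenerate $[2m-3,3,m-1]_{q^m/q}$ rank-metric intersecting code.
\end{corollary}

\begin{proof}
Since $m+3\leq 3m/2$, Theorem \ref{thm:scattered} provides a scattered subspace $V\subseteq\fqm^3$ of dimension $m+3$. Let the columns of $G$ be an $\fq$-basis of $U=V^{\perp'}$, which has dimension $2m-3$. As $U^{\perp'}=V$, formula \eqref{eq:dual} gives $w(vG)\geq m-1$ for all $v\neq 0$. So $G$ has rank $3$, and Corollary \ref{cor:extremal} applies to the code that it generates.
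\end{proof}

\section{Non-existence in the case $[6,3,3]_{q^5/q}$}\label{sec:633}

The parameters $n=6$, $k=3$, $m=5$ are not excluded by Theorem \ref{thm:main}. They were ruled out for $q=2$ in \cite{BBMS} and for every $q$ in \cite[Theorem 5.4]{BPZ}. We keep from \cite{BPZ} the idea of showing that there are too many words of weight three. In place of the results of \cite{DV}, we use a lemma on planes of $\PG(5,q)$ that pairwise meet in a point. Large sets of such planes were classified by Beutelspacher, Eisfeld and M\"uller \cite{BEM}. A crude bound suffices here and can be proved directly. The proof opens with the standard sunflower argument, which goes back to Deza \cite{Deza}.

Throughout this section $\theta=q^2+q+1$.

\begin{lemma}\label{lem:planes}
Let $\cP$ be a set of planes of $\PG(5,q)$, any two of which meet in exactly one point. Then $|\cP|<(q^2+1)\theta$.
\end{lemma}

\begin{proof}
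Suppose that $|\cP|\geq(q^2+1)\theta$. Two planes of $\PG(5,q)$ meet in exactly one point if and only if they span a hyperplane, so the hypothesis is self-dual.

The members of $\cP$ through a point $P$ project from $P$ to disjoint lines of $\PG(4,q)$, which has fewer than $|\cP|$ points. So some member of $\cP$ misses $P$, and the members through $P$ meet it in distinct points. Hence each point lies on at most $\theta$ members of $\cP$. Dually, each hyperplane contains at most $\theta$ members.

A fixed member of $\cP$ has $\theta$ points and is met by more than $q^2\theta$ others. So one of its points $P$ lies on $t=q^2+2$ distinct members $\pi_1,\ldots,\pi_t$. We count the pairs $(\{i,j\},\pi)$ with $i\neq j$, $\pi\in\cP$, $P\notin\pi$ and $\pi\subseteq\langle\pi_i,\pi_j\rangle$.

Each $\{i,j\}$ occurs at most $\theta-2$ times, since $\langle\pi_i,\pi_j\rangle$ is a hyperplane. On the other hand, at least $|\cP|-\theta\geq q^2\theta$ members $\pi$ miss $P$. For each of them, the $t$ hyperplanes $\langle\pi,\pi_i\rangle$ contain the solid $\langle\pi,P\rangle$, so they take at most $q+1$ values. Thus $\langle\pi,\pi_i\rangle=\langle\pi,\pi_j\rangle$ for at least $t-(q+1)$ pairs $\{i,j\}$, and for such a pair this hyperplane is $\langle\pi_i,\pi_j\rangle$. It follows that
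\[
q^2\theta\,(q^2-q+1)\leq\binom{q^2+2}{2}(\theta-2).
\]
But the left-hand side exceeds the right-hand side by $(q-1)(q^5-3q^2-2)/2$, which is positive for all $q\geq 2$.
\end{proof}

\begin{theorem}[Theorem 5.4 in \cite{BPZ}]
Whatever the prime power $q$, no nondegenerate $[6,3]_{q^5/q}$ code is rank-metric intersecting.
\end{theorem}

\begin{proof}
Suppose that $\C$ is such a code and is intersecting. By Theorem \ref{thm:distance}, $d\geq 3$. Regard a word $x$ as the $\fq$-linear map $u\mapsto x\cdot u$ from $\fq^6$ to $\F_{q^5}$. Its kernel is $\supp(x)^\perp$, so
\begin{equation}\label{eq:kernels}
\ker x+\ker y\neq\fq^6\qquad\text{for all nonzero } x,y\in\C.
\end{equation}
Let $\cP$ be the set of kernels of the codewords of weight three, viewed as planes of $\PG(5,q)$. Two such words with the same kernel are proportional. Otherwise a nonzero combination of them would vanish on a further vector, and so have weight at most two. Hence each plane of $\cP$ comes from exactly $q^5-1$ codewords.

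Let $B$ be any of the $(q^2+1)(q^5-1)/(q-1)$ three-dimensional $\fq$-subspaces of $\F_{q^5}$. Then $\dim_{\fq}(\C\cap B^6)\geq 15+18-30=3$. Since $d\geq 3$, the entries of every nonzero word of $\C\cap B^6$ span $B$. Different choices of $B$ thus give different words of weight three, and
\[
|\cP|\geq\frac{(q^2+1)(q^5-1)}{q-1}\cdot\frac{q^3-1}{q^5-1}=(q^2+1)\theta .
\]

By \eqref{eq:kernels}, any two planes of $\cP$ meet. By Lemma \ref{lem:planes}, two of them, say $\ker x$ and $\ker y$, must then share a two-dimensional subspace $L$ of $\fq^6$. Only $q^3+q^2+q+1<|\cP|$ planes contain $L$, so some codeword $z$ of weight three does not vanish on $L$. Then $x,y,z$ form a basis of $\C$, and nondegeneracy gives $L\cap\ker z=\{0\}$. Choose $u$ outside the five-dimensional space $L+\ker z$, and a nonzero $c\in\langle x,y\rangle_{\F_{q^5}}$ with $c\cdot u=0$. Then $\ker c$ contains $L$ and $u$, so $\ker c+\ker z=\fq^6$. This contradicts \eqref{eq:kernels}.
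\end{proof}

\section{Conclusions}

The length bound of \cite{BPZ} is the Singleton bound combined with the inequality $d\geq n-m+2$, and that inequality follows from one union bound and one linear system. At length $2m-3$ it coincides with the sufficient condition $2d>n$, which explains why the extremal codes can be recognized by their minimum distance alone.

Linearity over $\fqm$ cannot be dropped from Theorem \ref{thm:distance}. Indeed, \cite{BSV} exhibits $\fq$-linear intersecting codes of $m\times(2m-1)$ matrices, for which $d=m=n-m+1$. We have not addressed two existence questions raised in \cite{BPZ}, which concern three-dimensional intersecting codes of length $2m-3$ for odd $m$ and of length $2m-4$ for $m\geq 6$. For the second question, Theorem \ref{thm:distance} and Lemma \ref{lem:suff} show that $d\geq m-2$ is necessary and that $d\geq m-1$ is sufficient.

\end{document}
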